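\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\spin}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Counting hyperelliptic square-tiled surfaces]
{Counting hyperelliptic square-tiled surfaces in every genus via elliptic functions}
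\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the number of square-tiled surfaces with prescribed degree, torsion order and spin in the hyperelliptic components of strata, in every genus. Kappes and M\"oller had obtained these numbers in genus two for odd degree. As an application we prove their conjectures for even degree, both for the numbers and for the classes of the arithmetic Teichm\"uller curves on pseudo-Hilbert modular surfaces.

The proof rests on a factorization of an elliptic function by generating series of plane trees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper extends the count of genus two square-tiled surfaces by Kappes and M\"oller \cite{KM} to all degrees and to the hyperelliptic components in all genera. It also completes their computation of the classes of the corresponding Teichm\"uller curves in genus two.

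\medskip
\paragraph{\textbf{Hyperelliptic square-tiled surfaces.}}
For $g\geq2$ we denote the two hyperelliptic components by
\[
\cH_{2g-1}=\Omega\mathcal M_g(2g-2)^{\rm hyp},\qquad
\cH_{2g}=\Omega\mathcal M_g(g-1,g-1)^{\rm hyp}.
\]
A square-tiled surface in $\cH_m$ has a minimal torus covering $f:X\to E$, which provides three invariants of its $\mathrm{SL}_2(\ZZ)$-orbit. The \emph{degree} $d$ is the degree of $f$. The \emph{torsion order} $M$ is the order of the difference of the branch points, and $M=1$ for odd $m$. The \emph{spin} $\spin$ records the numbers $\nu=(\nu_0,\nu_1,\nu_2,\nu_3)$ of Weierstra\ss\ points over the $2$-torsion points of $E$. It is the orbit of $\nu$ under a permutation group of order $6$ for odd $M$ and of order $8$ for even $M$ (see Section~\ref{sec:spin}). We write $|\spin|$ for the length of this orbit. The vector $\nu$ is always \emph{admissible}: its entries add up to $2g+2$, they are congruent to $d$ modulo $2$, and at most one of them is zero.

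We let $t^{(m)}_{d,M,\spin}$ be the number of reduced square-tiled surfaces in $\cH_m$ with these invariants, each counted with weight $1/|\Aut(X,\omega)|$. For $m=4$ and $d\geq3$ all weights are one, and these are the numbers $t_{d,M,\spin}$ of \cite{KM}. We put $\Delta_n=|\mathrm{SL}_2(\ZZ/n\ZZ)|$.

\medskip
\paragraph{\textbf{Earlier results.}}
The case $m=3$ was settled by Leli\`evre and Royer \cite{LR}. For $m=4$ the sum over all spins is due to Eskin, Masur and Schmoll \cite{EMS} and Kani \cite{Ka}. Kappes and M\"oller separated the spins for odd $d$ and conjectured the answer for even $d$. Duryev \cite{Du} proved the conjectured numbers for $M>1$. To our knowledge, the case of even $d$ and $M=1$ was open, and no formula separating the spins was known for $m\geq5$.

\medskip
\paragraph{\textbf{Counting square-tiled surfaces.}}
Let $s_0,\dots,s_3$ be variables, and put
\[
(v_0,v_1,v_2,v_3)=\tfrac12(s_0+s_1,\;s_0-s_1,\;s_2+s_3,\;s_2-s_3)
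\]
and $(\zeta_0,\zeta_1,\zeta_2,\zeta_3)=(1,-1,q,-q)$, where $0<|q|<1$. All our counts are governed by the elliptic function
\[
V(\zeta)=\sum_{a=0}^3v_a^2\,\fp(\zeta_a\zeta),\qquad\text{where}\quad
\fp(\zeta)=\sum_{n\in\ZZ}\frac{q^{2n}\zeta}{(1-q^{2n}\zeta)^2}.
\]
Write $V_a(z)=V(\zeta_ae^z)$ and fix the square root $V_a^{1/2}=v_a/z+\cdots$. We define
\[
\Pi_k=\begin{cases}
\CT\,V^{k/2}&\text{for $k$ even},\\[2pt]
\tfrac12\Res_{z=0}\bigl(V_0^{k/2}+V_1^{k/2}\bigr)\,dz&\text{for $k$ odd},
\end{cases}
\]
where $\CT$ is the constant term of the Laurent series on $|q|<|\zeta|<1$. Each $\Pi_k$ is a polynomial in the $s_a$ whose coefficients are quasimodular forms. With brackets denoting coefficients, set
\begin{equation}\label{eq:K}
\begin{aligned}
K_m&=-\frac2m\,[u^{m+2}]\exp\Bigl(-m\sum_{k\geq1}\Pi_k\frac{u^k}k\Bigr),\\
K^*_m&=-\frac2m\,[u^{m+2}]\exp\Bigl(-m\sum_{k\geq2\text{ even}}\Pi_k\frac{u^k}k\Bigr),
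\end{aligned}
\end{equation}
and
\[
k_m(d,\nu)=[q^ds^\nu]\,s_0^{2g-m}K_m,\qquad k^*_m(d,\nu)=[q^ds^\nu]\,K_m^*.
\]
Note that $K_m^*=0$ for odd $m$. Finally, let $\mu_1$ be the multiplicative function supported on odd integers with $\mu_1(p)=-p-1$, $\mu_1(p^2)=p$ and $\mu_1(p^j)=0$ for $j\geq3$.

\begin{theorem}\label{thm:count}
Let $g\geq2$, $m\in\{2g-1,2g\}$ and $d\geq1$, and let $\spin$ be the orbit of an admissible vector $\nu$. For $M=1$ we have
\[
t^{(m)}_{d,1,\spin}=\frac{|\spin|}m\sum_{n\mid d}\mu_1(n)
\Bigl(k_m\bigl(\tfrac dn,\nu\bigr)+(n-1)\,k_m^*\bigl(\tfrac dn,\nu\bigr)\Bigr),
\]
and for $M>1$ we have
\[
t^{(m)}_{d,M,\spin}=\frac{|\spin|}m\,\frac{\Delta_M}M\sum_{n\mid d}n\,\mu_1(n)\,k_m^*\bigl(\tfrac dn,\nu\bigr).
\]
\end{theorem}

In genus two and for odd $M$, the spin is determined by $\nu_0$, and we write $\spin=\nu_0$ as in \cite{KM}. Theorem~\ref{thm:count} then yields the remaining numbers conjectured there. They also appear in a conjecture of Zmiaikou \cite{Zm}.

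\begin{cor}\label{cor:g2}
For even $d\geq4$,
\[
t_{d,1,\spin=0}=\frac1{24}(d-2)\Delta_d\qquad\text{and}\qquad
t_{d,1,\spin=2}=\frac18(d-2)(d-4)\frac{\Delta_d}d.
\]
\end{cor}

Formulas of this shape are special to genus two, since cusp forms contribute already in genus three (Section~\ref{sec:g3}). The shape survives in the main term.

\begin{cor}\label{cor:asym}
Fix $m$ and $\delta>0$, and suppose that $M=1$ if $m$ is odd. Then
\[
t^{(m)}_{d,M,\spin}=c_m\,\frac{|\spin|\,(4g\nu_0)^{2g-m}}{\nu_0!\,\nu_1!\,\nu_2!\,\nu_3!}\,\frac{\Delta_M}M
\Bigl(d^m\!\!\prod_{p\mid d,\ p>2}\!\!(1-p^{2-2g})+O(d^{m-1+\delta})\Bigr)
\]
for admissible $\nu$, uniformly in $M$. Here $0^0=1$, and in terms of the Bernoulli number $B_{2g}$,
\[
c_m=\frac{2\,(m!!)^2}{m\,16^g\,(4^g-1)\,|B_{2g}|}.
\]
\end{cor}

In $\cH_5$ the spin is conjectured by Delecroix and Leli\`evre to classify the orbits of large degree \cite[Conjecture~6.8]{MMY}. Theorem~\ref{thm:count} gives the exact sizes of these conjectural orbits, and Corollary~\ref{cor:asym} shows that each has the order of growth $d^5$ expected in \cite{JM}. We neither use nor prove any classification of orbits.

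\medskip
\paragraph{\textbf{Classes in the Picard group.}}
Let $X_{d^2}$ be the Baily--Borel compactification of the pseudo-Hilbert modular surface, with Hodge classes $\lambda_1,\lambda_2$. As in \cite{KM} we assume $d\geq3$. Let $T_{d,M,\spin}\subset X_{d^2}$ be the closure of the union of the Teichm\"uller curves in $\cH_4$ with the given invariants. For odd $d$ the next statement is \cite[Theorem~1.3]{KM}. For even $d$ it is conjectured in the remark following that theorem.

\begin{theorem}\label{thm:class}
For all $d\geq3$, $M\geq1$ and $\spin$ we have, in $\Pic_\QQ(X_{d^2})$,
\[
[T_{d,M,\spin}]=\frac{12\,t_{d,M,\spin}}{\Delta_d}\,(\lambda_1+2\lambda_2).
\]
For even $d$ the coefficient of $\lambda_1+2\lambda_2$ is therefore $2(d-1)\Delta_M/M$ if $M$ is even, and otherwise it is given by the table
\[
\begin{array}{l|cc}
&\spin=0&\spin=2\\ \hline
M=1&\frac12(d-2)&\frac3{2d}(d-2)(d-4)\rule{0pt}{13pt}\\[4pt]
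M>1\text{ odd}&\frac12(d-1)\frac{\Delta_M}M&\frac32(d-1)\frac{\Delta_M}M.
\end{array}
\]
\end{theorem}

\medskip
\paragraph{\textbf{Strategy of the proof.}}
In \cite{KM} the numbers are deduced from the classes. We proceed in the opposite order. Section~\ref{sec:spin} reduces Theorem~\ref{thm:count} to counting all symmetric coverings of the square torus, and Section~\ref{sec:trees} encodes these by labelled plane trees. The main step is in Section~\ref{sec:factor}. There the recursion for the trees becomes a factorization $\xi-V(\zeta)=U(\zeta)U(1/\zeta)$, in which the constant $\xi$ is the generating series for all $m$ at once. Integrating the logarithm of this identity determines $\xi$. The corollaries are derived in Section~\ref{sec:qm}. In Section~\ref{sec:class} we cut out $T_{d,M,\spin}$ by discriminants over the open part of $X_{d^2}$. The count then fixes the boundary contribution, so no compactification of the universal family is needed.

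\medskip
\paragraph{\textbf{Trees and elliptic functions.}}
Several ingredients have precedents. The description of hyperelliptic cylinder diagrams by trees is due to Lindsey \cite{Li}. Bicolored plane trees with given vertex weights were counted by Kochetkov \cite{Ko}, and the easier half of Theorem~\ref{thm:trees} is closely related to his formula. Yakovlev \cite{Ya} applies such trees to square-tiled surfaces. The series $K_m$ at $s_0=s_1=s_2=s_3$, which does not see the spin, was obtained in a different form by Kazakov, Staudacher and Wynter \cite{KSW} from a saddle point analysis of a matrix model. Sums of four Weierstra\ss\ functions like $V$ occur in the Gromov--Witten theory of the pillowcase \cite{Bas}. Quasimodularity of series counting pillowcase covers is known from \cite{EO} and \cite{En}. Our contribution is the explicit formula.

\section{Torus coverings and their spin}\label{sec:spin}

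In this section we define the invariants and pass from reduced square-tiled surfaces to arbitrary symmetric coverings of a torus.

Let $(X,\omega)\in\cH_m$. The hyperelliptic involution $\sigma$ fixes the zero of $\omega$ if $m$ is odd and exchanges the two zeros if $m$ is even. The surface is \emph{square-tiled} if its relative periods lie in $\ZZ[i]$, and \emph{reduced} if they generate $\ZZ[i]$. Let $\Lambda$ be the lattice of absolute periods, let $E=\CC/\Lambda$, and let $x$ be a zero. The torsion order $M$ is the order of
\[
\rho=\int_{\sigma x}^x\omega\;\in E.
\]
Choose $b\in E$ with $2b=\rho$. If $M$ is odd, take the unique such point of odd order. The covering
\begin{equation}\label{eq:f}
f:X\to E,\qquad f(p)=b+\int_x^p\omega
\end{equation}
satisfies $f\circ\sigma=-f$, and $d=\deg f$. Number the $2$-torsion points as $e_0=0,e_1,e_2,e_3$, with $e_1=Mb$ if $M$ is even. Let $\nu_a$ be the number of Weierstra\ss\ points over $e_a$.

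For odd $M$ the \emph{spin} is the orbit of $\nu$ under the permutations fixing the index $0$. For even $M$ it is the orbit under the permutations preserving the partition $\{\{0,1\},\{2,3\}\}$. This is well defined. Indeed, replacing $(x,b)$ by $(\sigma x,-b)$ does not change $f$, and for even $M$ another choice of $b$ translates $\nu$ and does not change $Mb$. For odd $M$ the spin is the Hubert--Leli\`evre--Kani invariant (see \cite{HL}, \cite{MMY}). For even $M$ it refines that invariant, which only retains $\nu_0+\nu_1$ and $\nu_2+\nu_3$.

\subsection{Rooted coverings}
A \emph{root} is a horizontal ray that leaves a zero of $\omega$ in the positive direction. There are $m$ roots, and $\Aut(X,\omega)$ permutes them freely. So the number of rooted surfaces is $m$ times the weighted number of surfaces. If $m=4$ and $\Aut(X,\omega)\neq1$, this group contains an involution. The quotient is a torus, so $d=2$.

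For a rooted surface, $x$ will be the zero at which the root starts. Now let $E=\CC/\Lambda$ be any torus and $b\in E$ any point. We let $\cC_m(E,b)$ be the set of rooted surfaces in $\cH_m$ whose absolute periods lie in $\Lambda$ and for which $\rho=2b$ in $E$. Formula \eqref{eq:f} attaches to each of them a covering, a degree $d$ and a vector $\nu$. We call the covering \emph{minimal} if the absolute periods generate $\Lambda$.

\begin{lemma}\label{lem:adm}
The absolute periods of a surface in $\cC_m(E,b)$ have odd index in $\Lambda$ if and only if $\nu$ is admissible.
\end{lemma}

\begin{proof}
The involution $\sigma$ acts on each fiber over $E[2]$, and $f$ has odd local degree at its fixed points. Hence $\nu_a\equiv d\bmod 2$ always holds. The group $H_1(X,\ZZ)$ is generated by the cycles $\gamma-\sigma\gamma$, where $\gamma$ joins two Weierstra\ss\ points. Such a cycle has period $2\int_\gamma\omega$. So the image of the periods in $\Lambda/2\Lambda\cong E[2]$ is spanned by the differences of the points $e_a$ with $\nu_a>0$. It is the whole group exactly if there are at least three such points.
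\end{proof}

In genus two the admissible vectors are the permutations of $(3,1,1,1)$ for odd $d$ and of $(0,2,2,2)$ for even $d$. Thus the spin carries no information for even $M$. For odd $M$ it amounts to the number $\nu_0$ of integral Weierstra\ss\ points used in \cite{KM}.

\begin{lemma}\label{lem:indep}
Consider the number of minimal coverings in $\cC_m(E,b)$ with given $d$ and $\nu$. If $2b\neq0$, it is a number $r_m^*(d,\nu)$ that is independent of $E$ and $b$ and symmetric in $\nu_0,\dots,\nu_3$. If $b=0$, it is a number $r_m(d,\nu)$ that is independent of $E$ and symmetric in $\nu_1,\nu_2,\nu_3$.
\end{lemma}

\begin{proof}
Let $\phi:(E,b)\to(E',b')$ be an orientation-preserving homeomorphism that commutes with $-1$. Compose $f$ with $\phi$ and pull back the flat structure of $E'$. This is a bijection on triples $(X,x,f)$. It preserves the degree, minimality and the automorphism group, hence also the number of inequivalent roots at $x$, and it transports $\nu$. Real affine maps realize every bijection $E[2]\to E'[2]$, and linear maps realize those fixing $0$. Moreover, an isotopy commuting with $-1$ moves any point of $E'\smallsetminus E'[2]$ to any other.
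\end{proof}

For odd $m$ we have $\rho=0$, so $r_m^*=0$. Let $E_\square=\CC/\ZZ[i]$, with $2$-torsion points $(e_0,\dots,e_3)=(0,\frac12,\frac i2,\frac{1+i}2)$. Let $N_m(d,\nu)$ and $N_m^*(d,\nu)$ count all coverings with given $d$ and $\nu$ in $\cC_m(E_\square,0)$ and in $\cC_m(E_\square,\frac i4)$, respectively.

\begin{prop}\label{prop:reduce}
For admissible $\nu\in\spin$ and $M>1$ we have
\begin{equation}\label{eq:tr}
t^{(m)}_{d,1,\spin}=\frac{|\spin|}m\,r_m(d,\nu),\qquad
t^{(m)}_{d,M,\spin}=\frac{|\spin|}m\,\frac{\Delta_M}M\,r_m^*(d,\nu),
\end{equation}
and
\begin{equation}\label{eq:moeb}
\begin{aligned}
r_m^*(d,\nu)&=\sum_{n\mid d}n\,\mu_1(n)\,N_m^*(\tfrac dn,\nu),\\
(r_m^*-r_m)(d,\nu)&=\sum_{n\mid d}\mu_1(n)\,(N_m^*-N_m)(\tfrac dn,\nu).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
A rooted reduced square-tiled surface of torsion order $M\geq1$ determines its absolute period lattice $\Lambda$ and a generator $\rho$ of the cyclic group $\ZZ[i]/\Lambda$ of order $M$. Such pairs $(\Lambda,\rho)$ correspond to surjections $\ZZ^2\to\ZZ/M\ZZ$, so there are $\Delta_M/M$ of them. Fix a pair and choose $b$ as above. The surfaces to be counted are then the minimal coverings in $\cC_m(\CC/\Lambda,b)$ whose vector lies in $\spin$. Lemma~\ref{lem:indep} gives \eqref{eq:tr}.

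Next take a surface in $\cC_m(E_\square,b)$ with vector $\nu$. By Lemma~\ref{lem:adm} its absolute period lattice $\Lambda$ has odd index $n$. There are $\sigma_1(n)$ lattices of this index, where $\sigma_j(n)=\sum_{e\mid n}e^j$. The isogeny $\CC/\Lambda\to E_\square$ is bijective on $2$-torsion points, and exactly one of the $n$ preimages $b'$ of $b$ satisfies $2b'=\rho$. If $2b\neq0$, no preimage is $2$-torsion. If $b=0$, only $b'=0$ is. Therefore, omitting $\nu$,
\begin{align*}
N_m^*(d)&=\sum_{n\mid d,\ n\text{ odd}}n\,\sigma_1(n)\,r_m^*(\tfrac dn),\\
N_m(d)&=\sum_{n\mid d,\ n\text{ odd}}\sigma_1(n)\bigl(r_m(\tfrac dn)+(n-1)\,r_m^*(\tfrac dn)\bigr).
\end{align*}
Since $\mu_1$ is the Dirichlet inverse of $\sigma_1$ on odd integers, \eqref{eq:moeb} follows.
\end{proof}

\section{Cylinder decompositions and plane trees}\label{sec:trees}

We now express $N_m$ and $N_m^*$ as sums over trees, using the description of cylinder diagrams from \cite{Li}.

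By a \emph{tree} we mean a finite plane tree with the following extra structure. Besides its edges, each of which consists of two half-edges, it may have \emph{legs}, that is, half-edges with a free end. One half-edge is distinguished as the root. Every edge and every leg has a positive integer \emph{label} $\ell$. The \emph{width} $w$ of a vertex is the sum of the adjacent labels. We color the vertices alternately black and white, the vertex carrying the root being black. Put
\[
c_{w,h}=\begin{cases}w\,(v_0^2+(-1)^wv_1^2)&\text{for $h$ even},\\ w\,(v_2^2+(-1)^wv_3^2)&\text{for $h$ odd},\end{cases}
\qquad a_w=\sum_{h\geq1}c_{w,h}\,q^{wh},
\]
and let $\bar\ell\in\{0,1\}$ be the parity of $\ell$. For $m\geq1$ define
\[
\sT_m=\sum\ \prod_{\text{legs}}s_{\bar\ell}\prod_{\text{vertices}}a_w,\qquad
\sT_m^*=\sum\ \prod_{\text{black}}a_w\prod_{\text{white}}(a_w+c_{w,0}).
\]
The first sum is over all trees with $m$ half-edges, and the second over those without legs.

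\begin{prop}\label{prop:trees}
For $m\geq3$ we have
\[
\sum_{d,\nu}N_m(d,\nu)\,q^ds^\nu=s_0^{2g-m}\,\sT_m,\qquad
\sum_{d,\nu}N^*_m(d,\nu)\,q^ds^\nu=\sT_m^*.
\]
\end{prop}

\begin{proof}
A covering of $E_\square$ decomposes into horizontal cylinders. In the sphere $X/\sigma$ all zeros map to one point. The $m$ horizontal saddle connections map to loops at this point or, if they are $\sigma$-invariant, to segments issuing from it. The complementary regions of this connected graph are discs. So every cylinder is $\sigma$-invariant, since otherwise its image would be an annulus.

Each loop separates the sphere, so the dual graph is a plane tree. It has a vertex for each cylinder, an edge for each loop and a leg for each segment. The half-edges at a vertex are the saddle connections on the bottom of the cylinder. We label them by their lengths, so that the width is the circumference. The root of the surface gives the root of the tree.

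Each vertex has a distinguished half-edge, namely the root or the one leading towards it. With the left end of this saddle connection as origin, the cylinder is $\RR/w\ZZ\times[0,H]$, and $\sigma$ acts on it by $p\mapsto\theta+iH-p$ for a unique twist $\theta\in\RR/w\ZZ$. The Weierstra\ss\ points that are not zeros are the midpoints of the legs and the points
\begin{equation}\label{eq:wp}
\tfrac12(\theta+iH),\qquad\tfrac12(\theta+w+iH)
\end{equation}
in each cylinder.

Conversely, take a tree with arbitrary heights and twists. Glue each bottom side by a translation to the $\sigma$-image of the other half of its edge, or to its own $\sigma$-image if it is a leg. The quotient by $\sigma$ consists of discs glued along a tree. It is a sphere in which all corners form a single point of angle $m\pi$, and all other singular points have angle $\pi$. We thus obtain a rooted surface in $\cH_m$, and the two constructions are inverse to each other.

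\smallskip\noindent\emph{Case $b=0$.}
The surface lies in $\cC_m(E_\square,0)$ exactly if all labels, heights $H=h\geq1$ and twists are integers. The midpoint of a leg lies over $\ell/2$ and contributes $s_{\bar\ell}$. Consider a cylinder with $h$ even, and sum the contribution of the points \eqref{eq:wp} over $\theta\in\ZZ/w\ZZ$. The result is $ws_0s_1$ for odd $w$ and $\frac w2(s_0^2+s_1^2)$ for even $w$. For odd $h$ the same holds with $s_2,s_3$. In all cases the sum is $c_{w,h}$. The degree is the area $\sum wh$, and for odd $m$ the zero contributes one more factor $s_0$.

\smallskip\noindent\emph{Case $b=i/4$.}
We may assume that $m$ is even. The zeros $x$ and $\sigma x$ lie over $i/4$ and $-i/4$. No horizontal saddle connection joins them, so there are no legs and all labels are integers. The bottom of a cylinder contains only one of the zeros, and its top contains only the other. The black cylinders are those with $x$ on the bottom. Their heights are $h-\frac12$ with $h\geq1$, while white cylinders have heights $h+\frac12$ with $h\geq0$. All twists are integers.

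Conversely, for any such data the maps $p\mapsto p+i/4$ on black cylinders and $p\mapsto p-i/4$ on white cylinders glue to a covering in $\cC_m(E_\square,\frac i4)$. For both colors the points \eqref{eq:wp} lie over $\frac12(\theta+ih)$ and $\frac12(\theta+w+ih)$, so they contribute $c_{w,h}$ again. The black and white widths have the same sum, so the area is again $\sum wh$.
\end{proof}

\section{Factorizing the elliptic function}\label{sec:factor}

In this section we evaluate the sums over trees.

\begin{theorem}\label{thm:trees}
For all $m\geq1$ we have $\sT_m=K_m$ and $\sT_m^*=K_m^*$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Theorem~\ref{thm:trees} and Proposition~\ref{prop:trees} give $N_m=k_m$ and $N_m^*=k_m^*$. Now apply Proposition~\ref{prop:reduce}.
\end{proof}

\subsection{Reduction to rational functions}
Write $\bar F(\zeta)=F(1/\zeta)$, and put
\[
L=\frac{v_0}2\,\frac{1+\zeta}{1-\zeta}+\frac{v_1}2\,\frac{1-\zeta}{1+\zeta}
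=\frac{s_0}2+\sum_{\ell\geq1}s_{\bar\ell}\,\zeta^\ell,\qquad
P=\sum_{w\geq1}a_w(\zeta^w+\zeta^{-w}).
\]
Then $\bar L=-L$ and $\bar P=P$, and $P$ is holomorphic near the unit circle. The function $\zeta/(1-\zeta)^2=\sum w\zeta^w$ is invariant under $\zeta\mapsto1/\zeta$. Expanding each term of $V$ therefore gives
\begin{equation}\label{eq:V}
V=\sum_{w\geq1}c_{w,0}\,\zeta^w+P=L^2-\tfrac14s_0^2+P.
\end{equation}
Assume $v_0v_1\neq0$. Near $\zeta=\pm1$ we define $W=L\sqrt{V/L^2}$, using the principal square root.

\begin{lemma}\label{lem:Pi}
For all $k\geq1$,
\begin{equation}\label{eq:Pi}
\Pi_k=\sum_{0\leq n\leq k/2}\binom{k/2}n\CT\Bigl(L^{k-2n}\bigl(P-\tfrac14s_0^2\bigr)^n\Bigr).
\end{equation}
The sum of the residues of $W^k\,d\zeta/\zeta$ at $\pm1$ is $-2\Pi_k$ for odd $k$ and zero for even $k$.
\end{lemma}

\begin{proof}
For even $k$, formula \eqref{eq:Pi} is the binomial theorem, and the residues vanish because $V(\pm e^z)$ is even in $z$. Let $k$ be odd. For $a=0,1$ we have $L(\zeta_ae^z)=-v_a/z+\cdots$, so $W(\zeta_ae^z)=-V_a^{1/2}$. This gives the claim on residues. Now expand $W^k$ by the binomial series. The terms with $n>k/2$ are holomorphic at $\pm1$. Every other term $F$ satisfies $\bar F=-F$, so its mean values on the circles $|\zeta|=r$ and $|\zeta|=1/r$ are opposite. By the residue theorem, the residues of $F\,d\zeta/\zeta$ at $\pm1$ add up to $-2\CT F$.
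\end{proof}

Since $a_w$ is divisible by $q^w$, it suffices to prove Theorem~\ref{thm:trees} after setting $a_w=0$ for $w>N$, with $N$ arbitrary. By \eqref{eq:Pi}, both sides are then polynomials in $s_0,s_1,a_1,\dots,a_N$. For the rest of this section we take these to be arbitrary complex numbers with $v_0v_1\neq0$. Then \eqref{eq:V} defines a rational function $V$, and Lemma~\ref{lem:Pi} holds for it with the same proof. We put $a_0=0$.

\subsection{Trees with legs}
A \emph{branch} is either a leg, or an edge together with the subtree beyond it. Let $Z=\sum_{\ell\geq1}Z_\ell\zeta^\ell$ be the generating series of branches with the weights of $\sT_m$. Here $\ell$ is the label of the initial leg or edge, and each half-edge has an extra weight $y$. A vertex carries a sequence of branches, so
\begin{equation}\label{eq:rec}
Z_\ell=y\,s_{\bar\ell}+y^2\sum_{j\geq0}a_{\ell+j}\,[\zeta^j]\frac1{1-Z},\qquad
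\sT:=\sum_{m\geq1}\sT_my^m=\sum_{j\geq0}a_j\,[\zeta^j]\frac1{1-Z}.
\end{equation}
The equations for $Z_1,\dots,Z_N$ form a finite polynomial system, and $Z_\ell=ys_{\bar\ell}$ for $\ell>N$. By the implicit function theorem, the $Z_\ell$ and $\sT$ converge for small $y$.

\begin{prop}\label{prop:factor}
Let $U=(1-Z)/y$ and $\xi=y^{-2}+s_0y^{-1}+\sT$. Then
\[
\xi-V=U\,\bar U.
\]
\end{prop}

\begin{proof}
We have $U=Q-L$ with the polynomial
\[
Q=\frac1y+\frac{s_0}2-\sum_{\ell=1}^N\Bigl(\frac{Z_\ell}y-s_{\bar\ell}\Bigr)\zeta^\ell.
\]
Consider the Laurent series of $P/U$ at $\zeta=0$. By \eqref{eq:rec}, its coefficient of $\zeta^{-\ell}$ is $-[\zeta^\ell]Q$ for $\ell\geq1$, and its constant term is $y\sT$. Since $\bar U=\bar Q+L$, the function $P/U+\bar U$ is holomorphic at $0$, with value $y\sT+y^{-1}+s_0$. Multiply by $U$ and add $V-P$, which vanishes at $0$. This shows that $V+U\bar U$ is holomorphic at $0$ with value $\xi$. By symmetry it is holomorphic at $\infty$. Finally,
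\[
V+U\bar U=P-\tfrac14s_0^2+Q\bar Q+L\,(Q-\bar Q),
\]
and $Q-\bar Q$ vanishes at the simple poles $\pm1$ of $L$. So this rational function has no poles, and it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}, first identity]
Let $u=\xi^{-1/2}=y+O(y^2)$, so that
\begin{equation}\label{eq:norm}
1-u^2V=(uU)(u\bar U).
\end{equation}
Fix small closed discs $\DD_\pm$ around $\pm1$ on which $|V/L^2-1|<\frac12$. As $y\to0$, we have $uQ\to1$ uniformly on $|\zeta|\leq2$, and $uU\to1$ uniformly on the part of this set outside the interiors of the discs. We take $y$ small and use principal logarithms.

On $\partial\DD_\pm$ both $uU$ and $1-uW$ are close to $1$. Each has exactly one pole in $\DD_\pm$, a simple pole at the center, and hence exactly one zero. These zeros coincide. Indeed, at the zero of $U$ we have $(uW)^2=1$ by \eqref{eq:norm}, and $uW=uQ\sqrt{V/L^2}$ has positive real part there. So the quotient of the two functions has a holomorphic logarithm on $\DD_\pm$. With $d\mu=d\zeta/(2\pi i\zeta)$, Lemma~\ref{lem:Pi} gives
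\begin{equation}\label{eq:odd}
\sum_\pm\oint_{\partial\DD_\pm}\log(uU)\,d\mu=\sum_\pm\oint_{\partial\DD_\pm}\log(1-uW)\,d\mu
=2\sum_{k\text{ odd}}\Pi_k\frac{u^k}k.
\end{equation}

Now integrate the logarithm of \eqref{eq:norm} against $d\mu$ over $|\zeta|=\frac12$. The left side gives $-2\sum_{k\text{ even}}\Pi_ku^k/k$. The first factor on the right gives $\log(uU(0))=\log(u/y)$. The second factor gives the integral of $\log(uU)$ over $|\zeta|=2$, which is $\log(u/y)$ plus \eqref{eq:odd}. Altogether,
\begin{equation}\label{eq:yu}
y=u\,\exp\Bigl(\sum_{k\geq1}\Pi_k\frac{u^k}k\Bigr).
\end{equation}
For $m\geq1$, integration by parts now yields
\begin{equation}\label{eq:lagrange}
\sT_m=\Res\frac{u^{-2}\,dy}{y^{m+1}}=-\frac2m\Res\frac{du}{u^3y^m}=K_m,
\end{equation}
as claimed.
\end{proof}

\subsection{Bicolored trees}
Here the factorization is formal and takes place in $\CC((\zeta))[[y]]$.

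\begin{proof}[Proof of Theorem~\ref{thm:trees}, second identity]
Let $Z^\circ$ and $Z^\bullet$ be the series of branches whose first vertex is white and black, respectively, with the weights of $\sT_m^*$. Put $\sT^*=\sum\sT_m^*y^m$ and
\[
A=1-Z^\circ(\zeta)\in\CC[[\zeta]][[y]],\qquad B=1-Z^\bullet(1/\zeta)\in\CC[\zeta^{-1}][[y]].
\]
By \eqref{eq:V}, the coefficients of $\zeta^w$ and $\zeta^{-w}$ in $V$ are the weights of a white and of a black vertex of width $w$. So the recursions read, for $\ell\geq1$,
\[
Z^\bullet_\ell=y^2[\zeta^{-\ell}]\frac VA,\qquad Z^\circ_\ell=y^2[\zeta^{\ell}]\frac VB,\qquad \sT^*=[\zeta^0]\frac VA.
\]
Thus $y^2V/A+B$ has no negative powers of $\zeta$, and its constant term is $1+y^2\sT^*$. Likewise $y^2V/B+A$ has no positive powers. Multiplying by $A$ and by $B$ respectively, we find $y^2V+AB=1+y^2\sT^*$.

Define $u=y+O(y^2)$ by $u^{-2}=y^{-2}+\sT^*$. Then $(y/u)^2(1-u^2V)=AB$. The series $\log A$ and $\log B$ have no constant term in $\zeta$. Taking constant terms of logarithms therefore gives \eqref{eq:yu} with the sum restricted to even $k$. We conclude as in \eqref{eq:lagrange}.
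\end{proof}

\section{Quasimodular forms and explicit counts}\label{sec:qm}

In this section we derive the two corollaries and work out an example in genus three. We put $\sigma_j^*(d)=\sum_{n\mid d,\ n\text{ odd}}(d/n)^j$. Comparing Euler products gives
\begin{equation}\label{eq:euler}
\sum_{n\mid d}\mu_1(n)\,\sigma_j^*(d/n)=d^j\prod_{p\mid d,\ p>2}(1-p^{1-j}).
\end{equation}

\subsection{Genus two}\label{sec:g2}
Let
\[
\alpha=\sum_{w,h\text{ odd}}w\,q^{wh},\qquad\beta=\sum_{w\geq1,\ h\text{ odd}}w\,q^{2wh}.
\]
For $s_0=0$ we have $L=s_1\zeta/(1-\zeta^2)$. Hence, for $F=\bar F$ holomorphic near the unit circle,
\begin{equation}\label{eq:LF}
\CT(LF)=\tfrac14s_1\bigl(F(1)-F(-1)\bigr).
\end{equation}
In this case \eqref{eq:Pi} gives $\Pi_1=\Pi_2=0$ and $\Pi_3=\frac32\alpha\,s_1s_2s_3$.

\begin{proof}[Proof of Corollary~\ref{cor:g2}]
We use two known totals. First, a torus has $\frac13(d-1)\Delta_d$ minimal genus two coverings of degree $d$ branched over two given distinct points (\cite{EMS}, \cite[Theorem~3]{Ka}). Each has two roots over $b$, and there are four admissible vectors. So Lemma~\ref{lem:indep} gives
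\begin{equation}\label{eq:r4}
r_4^*(d,\nu)=\tfrac16(d-1)\Delta_d.
\end{equation}
Second, $\sum_\spin t_{d,1,\spin}=\frac16(d-2)(d-3)\Delta_d/d$ (see \cite[Theorem~1.1]{Sh}).

Let $\nu=(0,2,2,2)$. For $s_0=0$, formula \eqref{eq:K} gives
\[
K_4^*-K_4=\tfrac49\Pi_3^2=\alpha^2\,s_1^2s_2^2s_3^2.
\]
By the classical formulas for sums of four and of eight triangular numbers, $[q^d]\alpha^2=\frac18\sigma_3^*(d)$ for even $d$. Now \eqref{eq:moeb} and \eqref{eq:euler} give $(r_4^*-r_4)(d,\nu)=\frac16\Delta_d$. Hence $t_{d,1,\spin=0}=\frac14r_4(d,\nu)=\frac1{24}(d-2)\Delta_d$. Subtracting this from the second total gives $t_{d,1,\spin=2}$.
\end{proof}

\subsection{Quasimodularity and the main term}
Let $q=e^{\pi i\tau}$ and $G_2=-\frac1{24}+\sum\sigma_1(n)q^{2n}$. Quasimodular forms for $\Gamma(2)$ are polynomials in $G_2$ over the ring of modular forms. We recall some standard facts (see \cite[Section~5.3]{Za}). Let $D=\frac12q\frac d{dq}$ and $\partial=\partial/\partial G_2$. In weight $k$ we have $\partial D-D\partial=-2k$. A form of weight $k\geq4$ is the sum of an Eisenstein series, a cusp form and the $D$-derivative of a form of weight $k-2$. In weight $k\geq2$ the coefficient of $q^d$ is $O(d^{k-1+\delta})$, and for a cusp form it is $O(d^{k/2})$.

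We extend the evaluation of modular forms at each of the three cusps to a ring homomorphism by $G_2\mapsto-\frac1{24}$. It annihilates derivatives. So the three \emph{cusp values} determine the Eisenstein part in weight $k\geq4$. Put
\[
R_k=2\Pi_k\quad\text{for odd $k$},\qquad R_k=\sum_{a=0}^3[z^{-2}]V_a^{k/2}\quad\text{for even $k$}.
\]

\begin{prop}\label{prop:qm}
The coefficients of the polynomial $\Pi_k$ are quasimodular forms of weight $2\lfloor k/2\rfloor$ for $\Gamma(2)$. For even $k\geq2$ they vanish at all cusps, and
\[
\partial\Pi_k=k\,(v_0^2+v_1^2+v_2^2+v_3^2)\,\Pi_{k-2}-2R_k.
\]
\end{prop}

\begin{proof}
We have $\fp(e^z)=\wp(z)+2G_2$, where $\wp$ belongs to the lattice $2\pi i(\ZZ+\tau\ZZ)$. The functions $\fp_a(z)=\fp(\zeta_ae^z)$ are its translates by half periods. Thus $[z^{2j}]\fp_a$ is quasimodular of weight $2j+2$, and $\partial\fp_a=2$. This settles odd $k$. For even $k$, comparing principal parts gives
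\begin{equation}\label{eq:pf}
V_0^{k/2}=\Pi_k+\sum_{a,j}\gamma_{a,j}\,\frac{d^{2j}\fp_a}{dz^{2j}},\qquad
\gamma_{a,j}=\frac{[z^{-2j-2}]V_a^{k/2}}{(2j+1)!}.
\end{equation}
The additive constant is $\Pi_k$ because $\CT$ annihilates the $\fp_a$ and their derivatives. The coefficient of $z^0$ in \eqref{eq:pf} shows that $\Pi_k$ is quasimodular of weight $k$. Applying $\partial$ and then $\CT$ to \eqref{eq:pf} gives the formula for $\partial\Pi_k$.

At $q=0$ the series $\fp_0,\dots,\fp_3$ become
\begin{equation}\label{eq:cusp}
\frac1{4\sinh^2(z/2)},\qquad-\frac1{4\cosh^2(z/2)},\qquad0,\qquad0.
\end{equation}
The group $\mathrm{SL}_2(\ZZ)$ permutes the half periods. So the same holds at the other two cusps, with $\fp_2$ or $\fp_3$ in the role of $\fp_1$. Evaluating \eqref{eq:pf} at a cusp and letting $z\to+\infty$ shows that $\Pi_k$ vanishes there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
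Let $k=m+2$ and $\nu!=\prod\nu_a!$. We first compute the cusp values of $R_k$. By \eqref{eq:cusp}, each cusp determines a pairing $a\leftrightarrow a'$ of the four indices such that $V_a$ becomes
\[
\frac{v_a^2}{4\sinh^2(z/2)}-\frac{v_{a'}^2}{4\cosh^2(z/2)}.
\]
The addition formulas show that the inverse function of $u=V_a^{-1/2}$ is then
\[
z=\arsinh\bigl(\tfrac12(v_a+v_{a'})u\bigr)+\arsinh\bigl(\tfrac12(v_a-v_{a'})u\bigr).
\]
By Lagrange inversion, $[z^{-j}]V_a^{k/2}=\frac kj[u^k]z^j$. Take $j=1$ for odd $m$ and $j=2$ for even $m$. Then $[u^k](\arsinh u)^j=(-1)^gj\,(m!!)^2/k!$. It follows that the cusp value of $R_k/k$ is
\[
(-1)^g\,\frac{j\,(m!!)^2}{2^k\,k!}\,\sum_l l^k,
\]
where $l$ runs over four linear forms $v_a\pm v_{a'}$. At $\infty$ each of them is of the form $\pm s_a$. At the other two cusps they are the forms $\frac12(s_0\pm s_1\pm s_2\pm s_3)$ with an even, respectively odd, number of minus signs. For admissible $\nu$, the cusp values of $[s^\nu]s_0^{2g-m}R_k/k$ are therefore
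\[
(0,\,c,\,(-1)^dc),\qquad c=(-1)^g\,\frac{(m!!)^2}{16^g\,\nu!}\cdot
\begin{cases}\nu_0&\text{for $m$ odd},\\ \frac12&\text{for $m$ even}.\end{cases}
\]

Let $E_{2g}(q)=1-\frac{4g}{B_{2g}}\sum\sigma_{2g-1}(n)q^n$. The Eisenstein series with value $1$ at one finite cusp and $0$ at the other cusps are $(E_{2g}(\pm q)-E_{2g}(q^2))/(4^g-1)$. So a quasimodular form of weight $2g$ with the cusp values above has $q^d$-coefficient
\begin{equation}\label{eq:main}
\pm\frac{8g\,c}{(4^g-1)B_{2g}}\,\sigma^*_{2g-1}(d)+O(d^{2g-2+\delta}).
\end{equation}

Let $m$ be odd. By Proposition~\ref{prop:qm}, the terms of $K_m$ have weight at most $2g$. Those of weight $2g$ are $R_k/k$ and products containing a factor $\Pi_n$ with $n$ even. The latter vanish at all cusps. So $k_m(d,\nu)$ is given by \eqref{eq:main}.

Let $m$ be even. Then $K_m^*$ has weight $2g+2$ and vanishes at all cusps. Hence it is the sum of a cusp form and a derivative $DH$, with $H$ of weight $2g$. At the cusps we have $\partial K_m^*=-4gH$. On the other hand, $K_m^*-2\Pi_k/k$ is a sum of products of at least two forms vanishing at the cusps, so $\partial K_m^*=-4R_k/k$ there. Thus $H$ has the cusp values of $R_k/(gk)$, and $k_m^*(d,\nu)$ is $d/(2g)$ times \eqref{eq:main}. Moreover, the terms of $K_m^*-K_m$ have weight at most $2g$, so they only affect the error term.

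In both cases the main term is nonnegative, because the coefficients count coverings. This fixes the sign. The corollary now follows from Theorem~\ref{thm:count} and \eqref{eq:euler}, using $|\mu_1(n)|\leq\sigma_1(n)$ for the error terms.
\end{proof}

\subsection{An example in genus three}\label{sec:g3}
Let $m=5$ and $\nu=(1,1,5,1)$, so that $|\spin|=3$. We may set $s_0=0$ and compute modulo $s_1^2$. Then
\[
K_5=\tfrac27\Pi_7-\tfrac56\Pi_3\Pi_4,\qquad\Pi_4=\CT P^2,\qquad\Pi_7=\tfrac{35}{16}\CT(LP^3),
\]
and $P(\pm1)=\pm2\alpha s_2s_3+2\beta(s_2^2+s_3^2)$. By \eqref{eq:LF},
\[
[s_1s_2^5s_3]K_5=\tfrac52\,\alpha\Bigl(3\beta^2-\sum_{n\geq1}n\sigma_1(n)q^{4n}\Bigr)=5\,(q^5+10q^7+45q^9+\cdots).
\]
The quasimodular forms of weight $6$ that are odd in $q$ form a space of dimension four. A basis has the coefficients $\sigma_5(n)$, $n\sigma_3(n)$, $n^2\sigma_1(n)$ and $\eta_n$ for odd $n$, where $\sum\eta_nq^n=q\prod_{n\geq1}(1-q^{2n})^{12}$ is the cusp form. Comparing four coefficients, we obtain for every odd prime $p$
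\[
t^{(5)}_{p,1,\spin}=\frac{9p^5-44p^4+40p^3+40p^2-44p+9-5\eta_p}{2048}.
\]

\section{Arithmetic Teichm\"uller curves in genus two}\label{sec:class}

In this section we prove Theorem~\ref{thm:class}. We use the following facts from \cite[Sections~3 and~4]{KM}. The open part $X_{d^2}^\circ$ parametrizes principally polarized abelian surfaces $(A,\Theta)$ with a surjection $f:A\to E$ whose kernel is an elliptic curve $F$ with $\Theta\cdot F=d$. The $j$-invariants of $E$ and $F$ define a finite map $(j_1,j_2):X_{d^2}\to\PP^1\times\PP^1$ of degree $\Delta_d/2$, and $12\lambda_i=j_i^*(\infty)$. Hence
\begin{equation}\label{eq:int}
\lambda_1^2=\lambda_2^2=0,\qquad\lambda_1\cdot\lambda_2=\Delta_d/288.
\end{equation}
The boundary consists of two irreducible curves, of classes $\frac{12}d\lambda_1$ and $\frac{12}d\lambda_2$. In particular, the $\lambda_i$ vanish in $\Pic_\QQ(X_{d^2}^\circ)$.

\begin{prop}\label{prop:trivial}
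The class of $T_{d,M,\spin}$ vanishes in $\Pic_\QQ(X_{d^2}^\circ)$.
\end{prop}

\subsection{Discriminants}
Choose a smooth connected finite cover $\phi:S\to X_{d^2}^\circ$ given by a sufficiently divisible level structure. Over $S$ we then have families $F\subset A\to E$ in which all $2M$-torsion points are sections, and a symmetric theta divisor $\Theta\subset A$. Let $\pi:F\to S$ be the projection and $O\subset F$ the zero section. We write $\equiv$ for equality in rational Chow groups.

A fiber of $\Theta$ is either a smooth curve of genus two, on which $-1$ acts as $\sigma$, or a union of two elliptic curves meeting in a node. In the second case $f$ contracts neither component, since $d>1$, and so it is unramified on both. The Weierstra\ss\ points are the odd $2$-torsion sections, so the vector $\nu$ is constant on $S$.

For a $2M$-torsion section $b$ of $E$, let $T_b\subset S$ be the locus where the fiber of $\Theta$ is smooth and $\omega=f^*dz$ has a simple zero over $b$. We have $T_b=T_{-b}$, and otherwise these loci are disjoint. The torsion order and the spin on $T_b$ depend only on $b$. Choose a torsion section $\tilde b$ of $A$ over $b$ of the same order, and put
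\[
C=(\Theta-\tilde b)\cap F.
\]
This is a relative divisor of degree $d$ on $F$, isomorphic to the fiber of $f|_\Theta$ over $b$.

\begin{lemma}\label{lem:line}
We have $C\equiv d\,O$ and $\omega_{F/S}\equiv0$, and every $2$-torsion section of $F$ is equivalent to $O$. Moreover, $\pi_*(O\cdot O)\equiv0$.
\end{lemma}

\begin{proof}
We have $\omega_{F/S}=\pi^*\lambda_2$, and $\cO(O)$ restricts to $-\lambda_2$ on $O$. By the theta transformation law, $\cO(\Theta)$ restricts to $\frac12(\lambda_1+\lambda_2)$ on the zero section. All these classes vanish. A symmetric line bundle $\mathcal L$ on an abelian scheme that is trivial along the zero section satisfies $[n]^*\mathcal L\cong\mathcal L^{n^2}$. Its rational class is therefore invariant under translation by $n$-torsion sections. This gives the claim on $2$-torsion sections and shows that $C\equiv\Theta|_F$. Finally, $\Theta|_F-d\,O$ is symmetric and has degree zero on the fibers. So twice this class is a pullback from $S$, and restricting to $O$ shows that it vanishes.
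\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trivial}]
We show that each $T_b$, with its reduced structure, is a closed divisor with $T_b\equiv0$.

We begin with a local computation. Near a simple zero of $\omega$ there is a fiber coordinate $z$ on $\Theta$ in which $f-b=z^2+\psi$, with $\psi$ a function on $S$. Here $\psi$ is half a relative period minus a rational combination of absolute periods. Normalize one absolute period to be $1$. By period coordinates, a second absolute period and the relative period are local coordinates on $S$. Hence $d\psi\neq0$. So near this point the ramification scheme of $C\to S$ is the reduced curve $\{z=\psi=0\}$, and it maps isomorphically to $T_b$.

\smallskip\noindent\emph{Case $2b\neq0$.}
Nodes and double zeros are fixed by $-1$, so they do not lie over $b$. Thus the ramification scheme of $C\to S$ consists of simple zeros, one for each point of $T_b$. It is cut out on $C$ by the fiber derivative of an equation of $C$. By Lemma~\ref{lem:line},
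\[
T_b\equiv\pi_*\bigl(C\cdot(C+\omega_{F/S})\bigr)\equiv0.
\]

\smallskip\noindent\emph{Case $2b=0$.}
Now $C$ is symmetric. Along each $2$-torsion section of $F$ it has local equations that are even or odd. Let $C_0$ be the sum of the sections where they are odd. Then $C-C_0=\kappa^*C'$ for an effective divisor $C'$, where $\kappa:F\to F'=F/\pm1$ is the map to the quotient $\PP^1$-bundle.

The points in a fiber of $C$ have multiplicity at most three, since this bounds the local degree of $f$ on a smooth curve, and a node has multiplicity two. So $C'$ has no multiple point on the branch locus of $\kappa$. Elsewhere $\kappa$ is \'etale, and the multiple points of $C'$ correspond to pairs of simple zeros over $b$. Thus the ramification scheme of $C'\to S$ maps isomorphically to $T_b$. Since $\kappa^*\omega_{F'/S}=\omega_{F/S}-F[2]$, Lemma~\ref{lem:line} gives
\[
T_b\equiv\tfrac12\pi_*\bigl((C-C_0)\cdot(C-C_0+\omega_{F/S}-F[2])\bigr)\equiv0.
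\]

In both cases $T_b$ is closed, being the image of a scheme finite over $S$. So $\phi^{-1}(T_{d,M,\spin})$ is a disjoint union of some of the $T_b$. At a general point of $T_{d,M,\spin}$ the curve $E$ has only the automorphisms $\pm1$, and $\Aut(X,\omega)=1$ since $d\geq3$. By Torelli's theorem the corresponding polarized pair $(A,F)$ has only the automorphisms $\pm1$, so $\phi$ is unramified there. Hence $\phi^*T_{d,M,\spin}\equiv0$, and the proposition follows by pushing forward.
\end{proof}

\subsection{Intersection numbers}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Write $T=T_{d,M,\spin}$. By Proposition~\ref{prop:trivial}, the class of $T$ is a combination of the boundary curves. So $[T]=n_1\lambda_1+n_2\lambda_2$ with $n_i\in\QQ$.

The degree of $j_1$ on $T$ is the number of flat surfaces with invariants $d,M,\spin$ and a given general absolute period lattice $\Lambda$. There are $\Delta_M/M$ points $\rho$ of order $M$ in $\CC/\Lambda$. So the argument for \eqref{eq:tr} shows that this number is $t_{d,M,\spin}$. Hence $T\cdot\lambda_1=t_{d,M,\spin}/12$, and \eqref{eq:int} gives $n_2=24\,t_{d,M,\spin}/\Delta_d$.

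On every Teichm\"uller curve in $\Omega\mathcal M_2(1,1)$ the ratio $\deg\lambda_2/\deg\lambda_1$, which is the second Lyapunov exponent, equals $\frac12$ by a theorem of Bainbridge \cite[Section~15]{Ba}. Therefore $n_1=n_2/2$. The explicit values follow from Corollary~\ref{cor:g2} for $M=1$, and from \eqref{eq:tr} and \eqref{eq:r4} for $M>1$.
\end{proof}

\section{Notations}

The counting functions and series used above are the following.

\begin{center}
\begin{tabular}{ll}
$t^{(m)}_{d,M,\spin}$& weighted number of reduced square-tiled surfaces in $\cH_m$\\
$r_m$, $r_m^*$& numbers of rooted minimal coverings, for $b=0$ and $2b\neq0$\\
$N_m$, $N_m^*$& the same without minimality\\
$\sT_m$, $\sT_m^*$& sums over trees with $m$ half-edges\\
$K_m$, $K_m^*$& the polynomials \eqref{eq:K} in the $\Pi_k$\\
$k_m$, $k_m^*$& their coefficients, equal to $N_m$, $N_m^*$
\end{tabular}
\end{center}

\begin{thebibliography}{MMY}

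\bibitem[Ba]{Ba} M.~Bainbridge, \emph{Euler characteristics of Teichm\"uller curves in genus two}, Geom. Topol. \textbf{11} (2007), 1887--2073.

\bibitem[Bas]{Bas} A.~Basalaev, \emph{Orbifold GW theory as Hurwitz--Frobenius submanifold}, arXiv:1310.3589.

\bibitem[Du]{Du} E.~Duryev, \emph{Teichm\"uller curves in genus two: square-tiled surfaces and modular curves}, Geom. Topol. \textbf{28} (2024), 3973--4056.

\bibitem[En]{En} P.~Engel, \emph{Hurwitz theory of elliptic orbifolds, I}, Geom. Topol. \textbf{25} (2021).

\bibitem[EMS]{EMS} A.~Eskin, H.~Masur and M.~Schmoll, \emph{Billiards in rectangles with barriers}, Duke Math. J. \textbf{118} (2003), 427--463.

\bibitem[EO]{EO} A.~Eskin and A.~Okounkov, \emph{Pillowcases and quasimodular forms}, arXiv:math/0505545.

\bibitem[HL]{HL} P.~Hubert and S.~Leli\`evre, \emph{Prime arithmetic Teichm\"uller discs in $\mathcal H(2)$}, Israel J. Math. \textbf{151} (2006), 281--321.

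\bibitem[JM]{JM} L.~Jeffreys and C.~Matheus, \emph{Euler characteristics of $\mathrm{SL}(2,\ZZ)$-orbit graphs of origamis}, arXiv:2602.21984.

\bibitem[Ka]{Ka} E.~Kani, \emph{The number of genus 2 covers of an elliptic curve}, Manuscripta Math. \textbf{121} (2006), 51--80.

\bibitem[KM]{KM} A.~Kappes and M.~M\"oller, \emph{Cutting out arithmetic Teichm\"uller curves in genus two via Theta functions}, arXiv:1504.00470.

\bibitem[KSW]{KSW} V.~Kazakov, M.~Staudacher and T.~Wynter, \emph{Almost flat planar diagrams}, arXiv:hep-th/9506174.

\bibitem[Ko]{Ko} Yu.~Kochetkov, \emph{Enumeration of one class of plane weighted trees}, arXiv:1310.6208.

\bibitem[LR]{LR} S.~Leli\`evre and E.~Royer, \emph{Orbitwise countings in $\mathcal H(2)$ and quasimodular forms}, arXiv:math/0509205.

\bibitem[Li]{Li} K.~Lindsey, \emph{Counting invariant components of hyperelliptic translation surfaces}, Israel J. Math. \textbf{210} (2015).

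\bibitem[MMY]{MMY} C.~Matheus, M.~M\"oller and J.-C.~Yoccoz, \emph{A criterion for the simplicity of the Lyapunov spectrum of square-tiled surfaces}, arXiv:1305.2033.

\bibitem[Sh]{Sh} S.~Shrestha, \emph{Counting formulae for square-tiled surfaces in genus two}, Ann. Math. Blaise Pascal \textbf{27} (2020), 83--123.

\bibitem[Ya]{Ya} I.~Yakovlev, \emph{Contribution of $n$-cylinder square-tiled surfaces to Masur--Veech volume of $\mathcal H(2g-2)$}, arXiv:2209.12348.

\bibitem[Za]{Za} D.~Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of Modular Forms, Springer, 2008, 1--103.

\bibitem[Zm]{Zm} D.~Zmiaikou, \emph{Origamis and permutation groups}, PhD thesis, Universit\'e Paris-Sud, 2011.

\end{thebibliography}

\end{document}
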